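\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\BBP}{\mathbb{P}}
\newcommand{\Bv}{\mathbf{v}}
\newcommand{\Bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\begin{document}

\title[Short proofs of inverse theorems and condition number bounds]
{Short proofs of the Tao--Vu inverse Littlewood--Offord theorems and condition number bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

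\begin{abstract}
Tao and Vu showed that if a random signed sum of integers has a polynomially large atom, then almost all of the integers lie in a small generalized arithmetic progression. They deduced that a random Bernoulli matrix has condition number at most $n^{B(A)}$ with probability at least $1-n^{-A}$. We give short, self-contained proofs of both results, with slightly better parameters. The progression is built by one deterministic greedy procedure, with no Freiman-type theorem or geometry of numbers. The matrix bound comes from a descent on integer vectors followed by a count of lattice points.
\end{abstract}

\maketitle

\section{Introduction}

Fix $0<\mu\le 1$, and let $\Bv=\{v_1,\dots,v_n\}$ be a multiset of integers. This paper concerns the largest atom of the following random sum.

\begin{definition}[Random walks]
Let $\eta_1,\dots,\eta_n$ be independent copies of a variable $\eta^\mu$ with $\P(\eta^\mu=1)=\P(\eta^\mu=-1)=\mu/2$ and $\P(\eta^\mu=0)=1-\mu$. The walk with steps $\Bv$ and its \emph{concentration probability} are
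$$Y_{\mu,\Bv}:=\sum_{j=1}^n\eta_jv_j,\qquad \BBP_\mu(\Bv):=\max_{a\in\Z}\P(Y_{\mu,\Bv}=a).$$
We define $Y_{\mu,x}$ in the same way for $x\in\R^n$.
\end{definition}

Sharpening work of Littlewood and Offord \cite{LO}, Erd\H{o}s \cite{Erd} proved that $\BBP_1(\Bv)=O(n^{-1/2})$ when no step is zero. S\'ark\"ozy and Szemer\'edi \cite{SS} obtained $O(n^{-3/2})$ for distinct steps, and Hal\'asz \cite{Hal} developed a general Fourier method for such bounds. Tao and Vu \cite{TV} turned the question around. Their paper has two main results:
\begin{itemize}
\item an inverse theorem \cite[Theorem 2.5]{TV}, which places most of $\Bv$ in a small progression whenever $\BBP_\mu(\Bv)$ is polynomially large;
\item a polynomial tail bound for the condition number of a matrix with independent $\eta^\mu$ entries \cite[Theorems 3.3 and 3.4]{TV}.
\end{itemize}

We prove both at full strength. For the first, a known Fourier argument shows that, once a few steps are discarded, the rest have a small iterated sumset. Earlier proofs along this route then invoke a theorem of Freiman type. We replace it with a short greedy argument, Lemma \ref{greedy}. For the second, we shrink and round a null vector for as long as this can be done with small error. The integer vector at which the process stops has small concentration probability, precisely because the process has stopped. Hence there is no need to classify or count vectors with large concentration probability.

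The two proofs share one Fourier estimate and are otherwise independent. Apart from elementary facts, they use only Parseval's identity and Hoeffding's inequality.

Sections \ref{sec2} and \ref{sec3} state the results and compare the proofs with earlier ones. Section \ref{sec4} contains the Fourier analysis. The inverse theorems are proved in Section \ref{sec5} and the matrix bound in Section \ref{sec6}.

We end with notation. A \emph{symmetric generalized arithmetic progression} (GAP) of \emph{rank} $r$ is a set
$$\{m_1u_1+\dots+m_ru_r:\ m_i\in\Z,\ |m_i|\le L_i\}.$$
Its \emph{volume} is $\prod_i(2L_i+1)$. As in \cite{TV}, the \emph{generators} $u_i$ may be rational, and the sums need not be distinct. The GAP of rank zero is $\{0\}$. We write $\lambda\cdot S$ for $\{\lambda x:x\in S\}$, and $\|\cdot\|$ for the Euclidean norm of a vector or the operator norm of a matrix. In sums of elements of a set, repetitions are allowed and the empty sum is $0$.

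\section{Inverse Littlewood--Offord theorems}\label{sec2}

The following example from \cite{TV} explains why progressions appear.

\begin{example}
If all the $v_j$ lie in a symmetric GAP of rank $r$ and volume $W$, then $Y_{\mu,\Bv}$ has at most $n^rW$ possible values. Thus $\BBP_\mu(\Bv)\ge n^{-r}W^{-1}$.
\end{example}

\begin{definition}[Dissociativity]
For $\Bw=\{w_1,\dots,w_r\}$ and a positive integer $k$, put
$$Q(\Bw,k):=\{m_1w_1+\dots+m_rw_r:\ m_i\in\Z,\ |m_i|\le k\}.$$
Call $\Bw$ \emph{$k$-dissociated} if such a sum vanishes only when every $m_i$ is zero.
\end{definition}

Both inverse theorems hold with the constant
$$C(\mu,d):=4\Big(4(d+1)\sqrt{2d/\mu}\Big)^d.$$

\begin{theorem}[First inverse theorem]\label{first}
Let $d\ge1$ and $k\ge2$ be integers, and suppose that $\BBP_\mu(\Bv)\ge C(\mu,d)k^{-d}$. Then there is a $k$-dissociated set $\Bw$ of at most $d-1$ elements of $\Bv$ such that $v_j\in\bigcup_{\tau=1}^k\frac1\tau\cdot Q(\Bw,k)$ for all but at most $k^2$ indices $j$.
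\end{theorem}

This is \cite[Theorem 2.4]{TV}. The main inverse theorem replaces the union by a single progression.

\begin{theorem}[Second inverse theorem]\label{second}
Under the same hypotheses, there is a symmetric GAP $Q$ such that
\begin{enumerate}
\item $Q$ has rank at most $d-1$;
\item $Q$ has volume at most $k^{2d(d-1)}$;
\item $v_j\in Q$ for all but at most $k^2$ indices $j$;
\item for some positive integer $s\le k^d$, every generator $u$ of $Q$ satisfies $su\in\Bv$.
\end{enumerate}
\end{theorem}

In \cite[Theorem 2.5]{TV}, the bounds in (2), (3) and (4) are $k^{2(d^2-1)+\epsilon}$, $\epsilon k^2\log k$ and $k^{d+\epsilon}$, for $k\ge k_0(\mu,\epsilon,d)$. Theorem \ref{second} gives all three as soon as $\epsilon\log k\ge1$. Taking $k=\lfloor n^{\alpha/2}\rfloor$ and $d=\lfloor 2A/\alpha\rfloor+1$, we also recover \cite[Corollary 2.7]{TV}, with $A'=(1+\alpha)d^2$.

\begin{corollary}
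Given $A,\alpha>0$, there is $A'$ with the following property. If $n$ is large in terms of $A,\alpha,\mu$ and $\BBP_\mu(\Bv)\ge n^{-A}$, then all but at most $n^\alpha$ of the $v_j$ lie in a GAP of rank at most $A'$ and volume at most $n^{A'}$. Its generators lie in $\frac1s\cdot\Bv$ for some positive integer $s\le n^{A'}$.
\end{corollary}

\begin{remark}[Earlier proofs]
The proof in \cite{TV} runs two algorithms in succession. Each modifies the walk at every step and tracks its concentration probability, using comparison inequalities and local estimates for walks with equal steps. The later proof of Tao and Vu \cite{TVsharp} also uses a theorem embedding GAPs in proper GAPs and a theorem of S\'ark\"ozy on sumsets.

The closest argument to ours is that of Nguyen and Vu \cite{NV}. They bound an iterated sumset by Fourier analysis, and then apply a long-range Freiman theorem derived from \cite{TVjohn}. Our Lemma \ref{growth} is their first step, with a smooth weight in place of their level sets. Our contribution is Lemma \ref{greedy}, which replaces their second step. Its idea of adjoining elements according to their torsion comes from \cite{TV}, but here the analysis is a count of distinct sums and involves no probability.

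There are also approaches through approximate groups \cite{Tao} and Arak's inequalities \cite{EGZ}. The heavier tools of \cite{TVsharp,NV} yield proper progressions of nearly optimal or optimal volume, which neither \cite[Theorem 2.5]{TV} nor Theorem \ref{second} asserts.
\end{remark}

\section{The condition number of random matrices}\label{sec3}

For an $n\times n$ matrix $M$, let $\sigma_n(M):=\min_{\|x\|=1}\|Mx\|$. The \emph{condition number} is $c(M):=\|M\|/\sigma_n(M)$, with $c(M)=\infty$ for singular $M$. Let $M_n^\mu$ be the $n\times n$ matrix with independent entries distributed as $\eta^\mu$. In this section and Section \ref{sec6}, $n$ is sufficiently large in terms of $\mu$.

\begin{theorem}\label{singular}
For every $\eps\ge\exp(-n^{1/30})$,
$$\P(\sigma_n(M_n^\mu)\le\eps)\le n^2\eps.$$
\end{theorem}

Since $\|M_n^\mu\|\le n$ always, the choice $\eps=n^{-A-2}$ gives \cite[Theorems 3.3 and 3.4]{TV}, with explicit exponents that do not depend on $\mu$.

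\begin{corollary}\label{condition}
For every $A>0$ and all $n$ large in terms of $A$ and $\mu$,
$$\P(\sigma_n(M_n^\mu)\le n^{-A-2})\le n^{-A},\qquad \P(c(M_n^\mu)\ge n^{A+3})\le n^{-A}.$$
\end{corollary}

Sharper estimates are known. Following \cite{Rud,TV}, Rudelson and Vershynin \cite{RV1} proved the bound $C\sqrt n\,\eps+e^{-cn}$. For signs, Tikhomirov \cite{Tik} found the best exponential rate, and a recent preprint of He and Cheng \cite{HC}, which builds on \cite{RV2}, obtains $C=1$. Our aim is only to make the proof short.

\subsection{Descent on integer vectors}
Set $h:=n^{1/30}$. The proof is organized around one definition.

\begin{definition}[Reduction]\label{reduction}
A \emph{reduction} of $x\in\R^n$ is a vector $p\in\Z^n$ such that
$$\|p\|\ge h^3\qquad\text{and}\qquad\|p-\theta x\|\le h\quad\text{for some }0\le\theta\le\tfrac12.$$
We call $x$ \emph{irreducible} if it has no reduction.
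\end{definition}

\begin{lemma}[Irreducibility implies dispersion]\label{dispersion}
If $x\in\R^n$ is irreducible and $0<\|x\|\le e^h$, then for every $a\in\R$,
$$\P(|Y_{\mu,x}-a|\le1)\le 17h^3/\|x\|.$$
\end{lemma}

\begin{proposition}[Null vectors are irreducible]\label{kernel}
Let $N$ be an $(n-1)\times n$ matrix with independent $\eta^\mu$ entries. With probability at least $1-e^{-h}$, every $x\in\ker N$ with $\|x\|\le e^h$ is irreducible.
\end{proposition}

Here is the idea of the proposition. Repeated reduction of a null vector ends at an irreducible integer vector $p$. The rounding errors do not pile up, because each step at least halves the earlier ones, so $Np$ is short. Lemma \ref{dispersion} applies to $p$ itself, and it is strong enough for a union bound over all possible $p$.

\begin{remark}[Earlier proofs]
The proof in \cite{TV} combines the inverse theorem, a discretization theorem for GAPs, and an extension of the singularity bound of \cite{KKS}. The simplest proofs we know of are those of Rudelson and Vershynin \cite{RV1,RV2} and of Jain \cite{Jain}, and we borrow from both.

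Irreducibility is a variant of the condition, due to Rudelson and Vershynin, that the least common denominator be large. Lemma \ref{dispersion} is a crude form of their small ball estimate, and balancing it against the number of lattice points in a ball is also their idea. Their proof splits the sphere into compressible and incompressible vectors, splits the latter into level sets of the denominator, and treats the pieces with nets and a tensorization lemma.

Jain rounds once to an integer vector and sums over the integer values of its image, as we do in Lemma \ref{count}. Since the rounded vector may have large concentration probability, he then needs a Hal\'asz inequality over finite fields and the counting theorem of \cite{FJLS}.

What we add is the repetition of the rounding. It removes the need for the partition of the sphere and its nets in the first proof, and for the finite field results in the second.
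\end{remark}

\section{Fourier estimates for $\BBP_\mu(\Bv)$}\label{sec4}

For $x\in\R^n$, put
$$H_x(\theta):=\sum_{j=1}^n\sin^2(\pi\theta x_j).$$
The next lemma is classical (see Esseen \cite{Ess} and Hal\'asz \cite{Hal}).

\begin{lemma}\label{fourier}
For integers $v_1,\dots,v_n$, and for $x\in\R^n$ and $a\in\R$,
\begin{align}
\BBP_\mu(\Bv)&\le\int_0^1e^{-\mu H_\Bv(\theta)/2}\,d\theta,\label{atom}\\
\P(|Y_{\mu,x}-a|\le1)&\le8\int_0^{1/2}e^{-\mu H_x(\theta)/2}\,d\theta.\label{ball}
\end{align}
\end{lemma}

\begin{proof}
For real $y$ we have $(\E\cos(\eta^\mu y))^2\le\E\cos^2(\eta^\mu y)=1-\mu\sin^2y$. By symmetry and independence, it follows that
$$|\E e^{\pi i\theta Y_{\mu,x}}|\le e^{-\mu H_x(\theta)/2}.$$
For an integer $a$ we have $\P(Y_{\mu,\Bv}=a)=\frac12\int_0^2\E e^{\pi i\theta(Y_{\mu,\Bv}-a)}\,d\theta$. This gives \eqref{atom}, as $H_\Bv$ has period $1$. Next, the function
$$4\int_{-1/2}^{1/2}(1-2|\theta|)e^{\pi i\theta y}\,d\theta=2\Big(\frac{\sin(\pi y/4)}{\pi y/4}\Big)^2$$
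is non-negative, and is at least $1$ for $|y|\le1$. Substituting $y=Y_{\mu,x}-a$ and taking expectations gives \eqref{ball}.
\end{proof}

\begin{lemma}[Concentration implies slow growth]\label{growth}
Under the hypotheses of Theorem \ref{first}, there are an integer $2\le K\le k$ and a set $V$ of elements of $\Bv$, containing $v_j$ for all but at most $k^2$ indices $j$, such that
\begin{equation}\label{slow}
\text{fewer than $K^d$ integers are sums of at most $(d+1)K$ elements of $V$.}
\end{equation}
\end{lemma}

\begin{proof}
Put $t_0:=\sqrt{\mu/2}$ and $b:=1/(2(d+1)\sqrt d)$, so that $C(\mu,d)=4(2/(bt_0))^d$. Let
$$Z(t):=\int_0^1e^{-t^2H_\Bv(\theta)}\,d\theta,$$
and fix $t\in[0,t_0]$ maximizing $t^dZ(t)$. Clearly $t>0$. By \eqref{atom},
$$t^dZ(t)\ge t_0^dZ(t_0)\ge t_0^d\,C(\mu,d)k^{-d},$$
that is, $4/Z(t)\le(bkt/2)^d$. As $Z(t)\le1$, this forces $bkt>2$. Therefore $K:=\lfloor bkt\rfloor$ satisfies $2\le K\le k$ and
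\begin{equation}\label{ZK}
4/Z(t)<K^d.
\end{equation}

Consider the probability density $f:=e^{-t^2H_\Bv}/Z(t)$ on $\R/\Z$, and for $m\in\Z$ define
$$q(m):=\Big(\int_0^1\sin^2(\pi m\theta)f(\theta)\,d\theta\Big)^{1/2}.$$
Since $|\sin(y+z)|\le|\sin y|+|\sin z|$, we have $q(m+m')\le q(m)+q(m')$. The derivative of $\log(t^dZ(t))$ is non-negative at our maximum, including when $t=t_0$. Thus
$$\frac dt\ge-\frac{Z'(t)}{Z(t)}=2t\sum_{j=1}^nq(v_j)^2.$$
So at most $k^2$ indices $j$ have $q(v_j)>\sqrt d/(kt)$. Let $V$ be the set of the other $v_j$. Any sum $m$ of at most $(d+1)K$ elements of $V$ then has
$$q(m)\le(d+1)K\sqrt d/(kt)\le\tfrac12.$$
As $f$ is even, its Fourier coefficient at such an $m$ is $\hat f(m)=1-2q(m)^2\ge\frac12$. By Parseval's identity, the number of such $m$ is at most
$$4\int_0^1f^2\le4\max f\le4/Z(t),$$
and \eqref{slow} follows from \eqref{ZK}.
\end{proof}

\section{Proofs of the inverse theorems}\label{sec5}

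The first inverse theorem is now immediate.

\begin{proof}[Proof of Theorem \ref{first}]
Take $V$ and $K$ from Lemma \ref{growth}, and let $\Bw$ be a maximal $k$-dissociated subset of $V$. If $\Bw$ contained $d$ elements $w_1,\dots,w_d$, the $K^d$ sums $\sum_ia_iw_i$ with $0\le a_i<K$ would be distinct, contrary to \eqref{slow}. So $|\Bw|\le d-1$. By maximality, each $x\in V$ has $\tau x\in Q(\Bw,k)$ for some $1\le\tau\le k$.
\end{proof}

For the second theorem we need a common denominator.

\begin{lemma}[Slow growth implies structure]\label{greedy}
Let $d\ge1$ and $K\ge2$ be integers, and let $V\subset\Z$ be a finite set obeying \eqref{slow}. Then there are $\Bw=\{w_1,\dots,w_r\}\subseteq V$ and a positive integer $s$ such that
$$K^rs<K^d\qquad\text{and}\qquad s\cdot V\subseteq Q(\Bw,Ks^2).$$
\end{lemma}

\begin{proof}
Start with $P_0:=\{0\}$. For $j=1,2,\dots$, stop if $V\subseteq P_{j-1}$, and otherwise do the following.
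\begin{itemize}
\item Pick any $x_j\in V\setminus P_{j-1}$.
\item Let $\tau_j$ be the least positive integer $\tau$ such that $\tau x_j\in P_{j-1}$ or $\tau=K$.
\item Set $P_j:=\{a_1x_1+\dots+a_jx_j:\ a_i\in\Z,\ |a_i|<\tau_i\}$.
\end{itemize}
Since $\tau_j\ge2$, the set $P_j$ contains $x_j$ as well as $P_{j-1}$. The procedure therefore ends, say with $V\subseteq P_D$.

We first bound the product of the $\tau_i$. For each $j$, the sums
\begin{equation}\label{box}
a_1x_1+\dots+a_jx_j,\qquad 0\le a_i<\tau_i,
\end{equation}
are distinct. Indeed, if two agreed, the last index $i$ at which their coefficients differ would give $\tau x_i\in P_{i-1}$ with $0<\tau<\tau_i$. Suppose that $\tau_1\cdots\tau_j\ge K^d$ for some $j$, and take the first such $j$, so that $\tau_1\cdots\tau_j\le K^{d+1}$. Concavity of the logarithm gives $\tau-1\le(K-1)\log_K\tau$ for $1\le\tau\le K$, and hence
$$\sum_{i\le j}(\tau_i-1)\le(d+1)K.$$
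The sums \eqref{box} now contradict \eqref{slow}. Thus $\tau_1\cdots\tau_D<K^d$.

Let $\Bw_j$ consist of the $x_i$ with $i\le j$ and $\tau_i=K$. Let $s_j$ be the product of the $\tau_i$ with $i\le j$ and $\tau_i<K$. We show by induction that
\begin{equation}\label{invariant}
s_j\cdot P_j\subseteq Q(\Bw_j,Ks_j^2).
\end{equation}
This is trivial for $j=0$. For $j\ge1$, write an element of $P_j$ as $z+ax_j$, with $z\in P_{j-1}$ and $|a|<\tau_j$. If $\tau_j=K$, then $s_j=s_{j-1}$, and $x_j$ is a new generator whose coefficient $s_ja$ is at most $Ks_j^2$ in absolute value. If $\tau_j<K$, then $\tau_jx_j\in P_{j-1}$, and we write
$$s_j(z+ax_j)=\tau_j\,(s_{j-1}z)+a\,(s_{j-1}\tau_jx_j).$$
Both bracketed numbers on the right lie in $Q(\Bw_{j-1},Ks_{j-1}^2)$. The resulting coefficients therefore have absolute value at most
$$(2\tau_j-1)Ks_{j-1}^2\le\tau_j^2Ks_{j-1}^2=Ks_j^2.$$
This proves \eqref{invariant}. Take $\Bw:=\Bw_D$ and $s:=s_D$, and note that $K^rs=\tau_1\cdots\tau_D$.
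\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Apply Lemmas \ref{growth} and \ref{greedy}, and let $Q:=\frac1s\cdot Q(\Bw,Ks^2)$, with generators $w_i/s$. Since $V\subseteq Q$, we have (3). Since $K^rs<K^d$ and $K\le k$, we have (1) and (4). Finally,
$$2Ks^2+1\le K^2(s+1)^2\le k^{2(d-r+1)},$$
so $Q$ has volume at most $k^{2r(d-r+1)}\le k^{2d(d-1)}$.
\end{proof}

\section{The smallest singular value}\label{sec6}

We first deduce Theorem \ref{singular} from Lemma \ref{dispersion} and Proposition \ref{kernel}, by the standard device of conditioning on all rows but one (compare \cite{Rud,TV}). We then prove these two statements.

\begin{proof}[Proof of Theorem \ref{singular}]
Let $X_1,\dots,X_n$ be the rows of $M:=M_n^\mu$. For each $i$, choose a vector $x^{(i)}$ of length $1/(\eps\sqrt n)\le e^h$ which is orthogonal to the rows other than $X_i$ and depends only on them.

If $\sigma_n(M)\le\eps$, there is a unit vector $u$ with $\|u^TM\|\le\eps$. Some coordinate has $|u_i|\ge n^{-1/2}$, and
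$$|u_i|\,|X_i\cdot x^{(i)}|=|u^TMx^{(i)}|\le n^{-1/2}.$$
So $|X_i\cdot x^{(i)}|\le1$ for some $i$. By Proposition \ref{kernel}, each $x^{(i)}$ is irreducible except with probability $e^{-h}\le\eps$. As $X_i$ is independent of $x^{(i)}$, Lemma \ref{dispersion} gives
$$\P(\sigma_n(M)\le\eps)\le n\big(\eps+17h^3\eps\sqrt n\big)\le n^2\eps,$$
since $h^3=n^{0.1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dispersion}]
Suppose that $2h^3/\|x\|\le\theta\le\frac12$. An integer point within distance $h$ of $\theta x$ would have length at least $h^3$, and so would be a reduction of $x$. Hence $\operatorname{dist}(\theta x,\Z^n)>h$. Since $|\sin\pi y|\ge2\operatorname{dist}(y,\Z)$, we get $H_x(\theta)\ge4h^2$. Bounding the integrand in \eqref{ball} by $1$ for the remaining $\theta$, we obtain
$$\P(|Y_{\mu,x}-a|\le1)\le16h^3/\|x\|+4e^{-2\mu h^2}.$$
The last term is at most $e^{-h}\le1/\|x\|$.
\end{proof}

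For Proposition \ref{kernel} we need two lemmas about $N$. The first is routine. It uses Hoeffding's inequality \cite{Hoe}: if $\xi_1,\dots,\xi_m$ are independent, $|\xi_i|\le a_i$ and $\lambda>0$, then
$$\P\Big(\sum_i(\xi_i-\E\xi_i)\ge\lambda\Big)\le\exp\Big(-\frac{\lambda^2}{2\sum_ia_i^2}\Big).$$

\begin{lemma}\label{routine}
With probability at least $1-\frac12e^{-h}$, we have $\|N\|\le8\sqrt n$, and every entry of $N^TN-\mu(n-1)I$ is at most $n^{0.55}$ in absolute value.
\end{lemma}

\begin{proof}
Take maximal $\frac14$-separated subsets of the unit spheres of $\R^n$ and $\R^{n-1}$. By comparing volumes, each has at most $9^n$ points. Moreover $\|N\|\le2\max y\cdot Nx$, where $x$ and $y$ range over these sets. For each pair, Hoeffding's inequality gives $\P(y\cdot Nx\ge4\sqrt n)\le e^{-8n}$. So the first assertion fails with probability at most $81^ne^{-8n}\le e^{-n}$.

Each entry of $N^TN$ is a sum of $n-1$ independent terms bounded by $1$, and $\E N^TN=\mu(n-1)I$. So the second assertion fails with probability at most $2n^2\exp(-n^{0.1}/2)=2n^2e^{-h^3/2}$.
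\end{proof}

\begin{lemma}\label{count}
With probability at least $1-e^{-n}$, no irreducible $p\in\Z^n$ with $h^6<\|p\|\le e^h$ satisfies $\|Np\|\le h^2\sqrt n$.
\end{lemma}

\begin{proof}
The unit ball of $\R^n$ has volume at most $(2\pi e/n)^{n/2}\le(5/\sqrt n)^n$. By placing a unit cube around each integer point, we see that a ball of radius $R$ contains at most $(5+5R/\sqrt n)^n$ integer points.

Let $t\ge h^6$, and consider those $p$ in the statement with $t<\|p\|\le2t$.
\begin{itemize}
\item There are at most $(15t/h^6)^n$ of them, since $h^6\le\min(t,\sqrt n)$.
\item There are at most $(10h^2)^n$ vectors $y\in\Z^{n-1}$ with $\|y\|\le h^2\sqrt n$.
\item For each such $p$ and $y$, Lemma \ref{dispersion} and the independence of the rows give
$$\P(Np=y)\le(17h^3/t)^{n-1}\le t\,(17h^3/t)^n.$$
\end{itemize}
The product of the three bounds is $t(2550/h)^n$. Summing over the values $t=h^6,2h^6,4h^6,\dots$ below $e^h$, we find that the failure probability is at most $2e^h(2550/h)^n\le e^{-n}$.
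\end{proof}

\begin{proof}[Proof of Proposition \ref{kernel}]
With probability at least $1-e^{-h}$, the conclusions of Lemmas \ref{routine} and \ref{count} both hold. Assume that they do, and call $x\in\R^n$ \emph{almost null} if $\|Nx\|\le h^2\sqrt n$.

Let $p$ be a reduction of an almost null vector $x$, with $\theta$ as in Definition \ref{reduction}. Then $p$ is almost null, because
$$\|Np\|\le\theta\|Nx\|+\|N\|\,\|p-\theta x\|\le\tfrac12h^2\sqrt n+8h\sqrt n\le h^2\sqrt n.$$
It is also shorter than $x$, because $\|x\|\ge2(\|p\|-h)>\|p\|$.

Now suppose that some $x\in\ker N$ with $\|x\|\le e^h$ has a reduction, and keep reducing for as long as possible. A ball contains only finitely many integer points, so we arrive at an irreducible, almost null $p\in\Z^n$ with $h^3\le\|p\|\le e^h$. Lemma \ref{count} forces $\|p\|\le h^6=n^{0.2}$. Since $p$ has integer coordinates,
$$\sum_j|p_j|\le\|p\|^2\le n^{0.2}\|p\|.$$
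The second assertion of Lemma \ref{routine} now gives
$$\|Np\|^2\ge\mu(n-1)\|p\|^2-n^{0.55}\Big(\sum_j|p_j|\Big)^2\ge\big(\mu(n-1)-n^{0.95}\big)h^6>h^4n.$$
This contradicts the fact that $p$ is almost null.
\end{proof}

\begin{thebibliography}{99}

\bibitem{EGZ} Yu. S. Eliseeva, F. G\"otze and A. Yu. Zaitsev, Arak inequalities for concentration functions and the Littlewood--Offord problem, arXiv:1506.09034.

\bibitem{Erd} P. Erd\H{o}s, On a lemma of Littlewood and Offord, \emph{Bull. Amer. Math. Soc.} \textbf{51} (1945), 898--902.

\bibitem{Ess} C.-G. Esseen, On the Kolmogorov--Rogozin inequality for the concentration function, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{5} (1966), 210--216.

\bibitem{FJLS} A. Ferber, V. Jain, K. Luh and W. Samotij, On the counting problem in inverse Littlewood--Offord theory, \emph{J. London Math. Soc.} \textbf{103} (2021), 1333--1362.

\bibitem{Hal} G. Hal\'asz, Estimates for the concentration function of combinatorial number theory and probability, \emph{Period. Math. Hungar.} \textbf{8} (1977), 197--211.

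\bibitem{HC} H. He and G. Cheng, The smallest singular value of a random sign matrix: the Spielman--Teng conjecture, arXiv:2611.32090.

\bibitem{Hoe} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} \textbf{58} (1963), 13--30.

\bibitem{Jain} V. Jain, Approximate Spielman--Teng theorems for the least singular value of random combinatorial matrices, arXiv:1904.10592.

\bibitem{KKS} J. Kahn, J. Koml\'os and E. Szemer\'edi, On the probability that a random $\pm1$-matrix is singular, \emph{J. Amer. Math. Soc.} \textbf{8} (1995), 223--240.

\bibitem{LO} J. E. Littlewood and A. C. Offord, On the number of real roots of a random algebraic equation III, \emph{Mat. Sbornik} \textbf{12} (1943), 277--286.

\bibitem{NV} H. Nguyen and V. Vu, Optimal inverse Littlewood--Offord theorems, \emph{Adv. Math.} \textbf{226} (2011), 5298--5319.

\bibitem{Rud} M. Rudelson, Invertibility of random matrices: norm of the inverse, \emph{Ann. of Math.} \textbf{168} (2008), 575--600.

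\bibitem{RV1} M. Rudelson and R. Vershynin, The Littlewood--Offord problem and invertibility of random matrices, \emph{Adv. Math.} \textbf{218} (2008), 600--633.

\bibitem{RV2} M. Rudelson and R. Vershynin, Smallest singular value of a random rectangular matrix, \emph{Comm. Pure Appl. Math.} \textbf{62} (2009), 1707--1739.

\bibitem{SS} A. S\'ark\"ozy and E. Szemer\'edi, \"Uber ein Problem von Erd\H{o}s und Moser, \emph{Acta Arith.} \textbf{11} (1965), 205--208.

\bibitem{Tao} T. Tao, Inverse theorems for sets and measures of polynomial growth, arXiv:1507.01276.

\bibitem{TVjohn} T. Tao and V. Vu, John-type theorems for generalized arithmetic progressions and iterated sumsets, \emph{Adv. Math.} \textbf{219} (2008), 428--449.

\bibitem{TV} T. Tao and V. Vu, Inverse Littlewood--Offord theorems and the condition number of random discrete matrices, \emph{Ann. of Math.} \textbf{169} (2009), 595--632.

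\bibitem{TVsharp} T. Tao and V. Vu, A sharp inverse Littlewood--Offord theorem, \emph{Random Structures Algorithms} \textbf{37} (2010), 525--539.

\bibitem{Tik} K. Tikhomirov, Singularity of random Bernoulli matrices, \emph{Ann. of Math.} \textbf{191} (2020), 593--634.

\end{thebibliography}

\end{document}
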